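\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ln}{\mathcal{L}^n}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The $C^{1,1}$ Lusin theorems for convex functions]{Short proofs of the $C^{1,1}$ Lusin theorems for convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Azagra and Haj\l asz proved that, on any set of finite measure, a convex function $f:\R^n\to\R$ agrees with a convex $C^{1,1}$ function outside a subset of arbitrarily small measure. We give a short, self-contained proof. The approximating function is explicit, and a single elementary inequality yields both its regularity and the bound on the exceptional set. We also give a short proof of their theorem on $C^{1,1}_{\rm loc}$ approximation on all of $\R^n$. It uses a convex family of balls in the epigraph of $f$, and needs no extension theorem, gluing, or regularity theory of convex envelopes.
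\end{abstract}

\maketitle

\section{Introduction and main results}

A function $f:\R^n\to\R$ has the \emph{Lusin property} with respect to a class $\mathcal{C}$ if the Lebesgue measure $\Ln(\{f\neq g\})$ can be made arbitrarily small by a suitable choice of $g\in\mathcal{C}$. Convex functions have this property with respect to $C^2(\R^n)$, by work of Alberti \cite{Alberti}, Imomkulov \cite{Imomkulov}, and Evans and Gangbo \cite{EG}, but the functions $g$ found there need not be convex.

Azagra and Haj\l asz \cite{AH} determined when convexity can be retained in the classes $C^{1,1}$ and $C^{1,1}_{\rm loc}$ of differentiable functions with Lipschitz, respectively locally Lipschitz, gradient. Our purpose is to simplify the proofs of their two main theorems.

\begin{thm}[{\cite[Theorem 1.4]{AH}}]\label{finite}
Suppose that $f:\R^n\to\R$ is convex, $A\subset\R^n$ is measurable, $\Ln(A)<\infty$, and $\varepsilon>0$. Then some convex function $g\in C^{1,1}(\R^n)$ satisfies
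$$
\Ln(\{x\in A:\, f(x)\neq g(x)\})<\varepsilon.
$$
\end{thm}

Call $f$ \emph{essentially coercive} if, for some linear function $\ell$, we have $f(x)-\ell(x)\to\infty$ as $|x|\to\infty$.

\begin{thm}[{\cite[Theorem 1.12]{AH}}]\label{global}
For a convex function $f:\R^n\to\R$ that does not belong to $C^{1,1}_{\rm loc}(\R^n)$, the following are equivalent.
\begin{enumerate}
\item $f$ is essentially coercive.
\item For each $\varepsilon>0$, some convex function $g\in C^{1,1}_{\rm loc}(\R^n)$ satisfies $\Ln(\{f\neq g\})<\varepsilon$.
\end{enumerate}
\end{thm}

The original proofs rest on Aleksandrov's theorem and on Whitney-type extension theorems for convex functions \cite{Azagra,ALM,AM}. The simplest earlier proofs known to us are those of Azagra, Cappello and Haj\l asz \cite{ACH}. For Theorem~\ref{finite} they cut a convex body out of the epigraph of $f$ and take the union of the balls of a fixed small radius inside it. Following McMullen \cite{McMullen}, they estimate the contact set by comparing the surface areas of the body, an inner parallel body, and a dilate of the latter. They then prove that the new boundary is $C^{1,1}$, pass back to a function on a ball, and extend it to $\R^n$ by means of a smooth maximum. For Theorem~\ref{global} they also invoke a regularity theorem for convex envelopes from \cite{Azagra}, which refines one of Kirchheim and Kristensen \cite{KK}.

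We keep one idea from \cite{ACH,McMullen}: a contact set must be large if a $1$-Lipschitz map sends it onto a large set. With paraboloids in place of balls, this map acts in $\R^n$ and the large set is simply a ball. Moreover, the approximating function is globally defined and globally $C^{1,1}$ from the start. Convex bodies, surface areas and the smooth extension all drop out, and we obtain the following explicit form of Theorem~\ref{finite}. Here $B_R=\{x\in\R^n:|x|\leq R\}$ and $\omega_n=\Ln(B_1)$.

\begin{prop}\label{explicit}
Let $f:\R^n\to\R$ be convex and $L$-Lipschitz, let $t>0$, and put
\begin{equation}\label{formula}
h(y)=\sup_{z\in\R^n}\Big\{f(y+z)-\frac{|z|^2}{2t}\Big\},
\quad
g(x)=\inf_{y\in\R^n}\Big\{h(y)+\frac{|x-y|^2}{2t}\Big\}.
\end{equation}
Then $g$ is convex, $g\geq f$, $g\in C^{1,1}(\R^n)$, $\Lip(\nabla g)\leq 1/t$, and
$$
\Ln(\{x\in B_R:\, f(x)\neq g(x)\})\leq 2n\omega_nR^{n-1}Lt
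\quad\text{for all } R>0.
$$
\end{prop}

The ingredients of this proposition are known separately. Formula \eqref{formula} is a double convolution of Lasry--Lions type \cite{LL}. It is Zhang's upper compensated convex transform, whose convexity and $C^{1,1}$ regularity for convex $f$ are proved in \cite{Zhang}. Harvey and Lawson \cite[Sections 7 and 8]{HL}, adapting an argument of S\l odkowski \cite{Slodkowski}, estimate contact sets by showing that the vertex point of a touching paraboloid is a $1$-Lipschitz function of the point of contact. Our observation is that this vertex map is a restriction of Moreau's proximal map \cite{Moreau} for $h$, so that the one inequality \eqref{key} below does all the work.

For Theorem~\ref{global} we use balls of varying radii, selected by \emph{linear} inequalities between radius and height. Linearity makes the union of these balls convex, so there are no local approximations to be glued and no convex envelope to be taken. Interior balls of variable radius have been used to regularize closed sets \cite{NST}, but we have not seen the present selection elsewhere.

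\section{Preliminaries and tools}

We use the standard facts that a convex function $u:\R^n\to\R$ is locally Lipschitz and that its set of subgradients
$$
\partial u(x)=\{p:\, u(y)\geq u(x)+\langle p,y-x\rangle \text{ for all } y\in\R^n\}
$$
is nonempty for every $x$. We also use that $\Ln(P(C))\leq\Ln(C)$ whenever $P:\R^n\to\R^n$ is $1$-Lipschitz and $C$ is compact.

If $p\in\partial u(x)$ and $p'\in\partial u(x')$, then by definition
\begin{equation}\label{mono}
0\leq u(x')-u(x)-\langle p,x'-x\rangle\leq\langle p'-p,x'-x\rangle.
\end{equation}
In particular, if $p(x)\in\partial u(x)$ depends continuously on $x$ in an open set, then $u$ is differentiable there and $\nabla u=p$.

For $R>0$ we write
\begin{equation}\label{trunc}
u_R(x)=\sup\{u(a)+\langle p,x-a\rangle:\, a\in B_R,\ p\in\partial u(a)\}.
\end{equation}
This function is convex and equals $u$ on $B_R$. It is Lipschitz on $\R^n$, because the slopes $p$ in \eqref{trunc} are bounded.

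The two lemmas of this section are classical, and we include their proofs. The first is due to Moreau \cite{Moreau}.

\begin{lem}\label{moreau}
Let $h:\R^n\to\R$ be convex and $t>0$. For each $x$, the infimum
$$
g(x)=\inf_{y\in\R^n}\Big\{h(y)+\frac{|x-y|^2}{2t}\Big\}
$$
is attained at exactly one point $y=P(x)$. The map $P$ is $1$-Lipschitz, and $g$ is a convex $C^{1,1}$ function with $\Lip(\nabla g)\leq 1/t$.
\end{lem}

\begin{proof}
A minimizer $y$ exists, since $h$ is continuous and has an affine minorant. Put $p=(x-y)/t$. For $w\in\R^n$ and $0<s<1$, convexity and minimality give
$$
h(y+w)-h(y)\geq\frac{h(y+sw)-h(y)}{s}\geq\langle p,w\rangle-\frac{s|w|^2}{2t},
$$
so $p\in\partial h(y)$. If $x',y',p'$ is another such triple, then $\langle p'-p,y'-y\rangle\geq0$ by \eqref{mono}. Since $x'-x=(y'-y)+t(p'-p)$, it follows that
\begin{equation}\label{key}
|y'-y|^2+t^2|p'-p|^2\leq|x'-x|^2.
\end{equation}
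Thus $y$ is unique, $x\mapsto y$ is $1$-Lipschitz, and $x\mapsto p$ is $(1/t)$-Lipschitz. Finally,
\begin{align*}
g(x')-g(x)&=h(y')-h(y)+\tfrac t2\big(|p'|^2-|p|^2\big)\\
&\geq\langle p,y'-y\rangle+t\langle p,p'-p\rangle=\langle p,x'-x\rangle.
\end{align*}
So $g$ has a supporting affine function of slope $p$ at each $x$. Hence $g$ is convex, and $\nabla g=p$ by \eqref{mono}.
\end{proof}

The second lemma is needed only for Theorem~\ref{global}; see \cite[Section 3]{ACH} for its history. Let $\epi u=\{(x,s)\in\R^{n+1}:s\geq u(x)\}$. An \emph{inner ball of $u$ at $x$} is a closed ball $D\subset\R^{n+1}$ with $(x,u(x))\in D\subset\epi u$.

\begin{lem}\label{rolling}
Let $u:\R^n\to\R$ be convex, $V\subset\R^n$ an open ball, and $r>0$. If $u$ has an inner ball of radius $r$ at every point of $V$, then $u\in C^{1,1}(V)$.
\end{lem}

\begin{proof}
Let $u$ be $L$-Lipschitz on $V$, and put $\Lambda=\sqrt{1+L^2}$. For each $x\in V$ choose $p\in\partial u(x)$, and set
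\begin{equation}\label{normal}
X=(x,u(x)),\qquad \nu=\frac{(-p,1)}{\sqrt{1+|p|^2}}.
\end{equation}
The epigraph lies in the half-space $\{Y:\langle Y-X,\nu\rangle\geq0\}$, so the inner ball at $x$ has center $X+r\nu$. Let $X',\nu'$ correspond to another point $x'\in V$. Then $X+r\nu-r\nu'\in\epi u$, and therefore
$$
\langle X-X'+r(\nu-\nu'),\nu'\rangle\geq0.
$$
Adding the same inequality with $x$ and $x'$ exchanged, we find that $r|\nu-\nu'|^2\leq\langle X-X',\nu'-\nu\rangle$. Hence
$$
r|\nu-\nu'|\leq|X-X'|\leq\Lambda|x-x'|.
$$
Since $p=-(\nu_1,\dots,\nu_n)/\nu_{n+1}$ and $\nu_{n+1}\geq1/\Lambda$, the map $x\mapsto p$ is Lipschitz on $V$. By \eqref{mono} it is the gradient of $u$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{explicit}}
The expression $f(y+z)-|z|^2/(2t)$ equals $f(y)$ at $z=0$ and is smaller than $f(y)$ when $|z|>2Lt$. So the supremum defining $h(y)$ is attained at some $z$ with $|z|\leq2Lt$. The function $h$ is convex, being a supremum of convex functions of $y$. Lemma~\ref{moreau} now gives the convexity and regularity of $g$, together with the $1$-Lipschitz map $P$. Taking $z=x-y$ shows that $f(x)\leq h(y)+|x-y|^2/(2t)$ for all $x,y$, so $f\leq g$.

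The measure estimate is trivial if $R\leq2Lt$. Otherwise, consider the compact set $C=\{x\in B_R:f(x)=g(x)\}$. Given $y\in B_{R-2Lt}$, take a maximizer $z$ as above and put $x=y+z\in B_R$. Then
$$
g(x)\leq h(y)+\frac{|x-y|^2}{2t}=f(x)\leq g(x).
$$
Equality holds throughout, which says that $x\in C$ and $P(x)=y$. Thus $B_{R-2Lt}\subset P(C)$. As $P$ is $1$-Lipschitz, $\Ln(C)\geq\omega_n(R-2Lt)^n$, and so
$$
\Ln(B_R\setminus C)\leq\omega_n\big(R^n-(R-2Lt)^n\big)\leq2n\omega_nR^{n-1}Lt.
$$
\qed

\subsection{Proof of Theorem \ref{finite}}
Choose $R$ with $\Ln(A\setminus B_R)<\varepsilon/2$, and apply Proposition~\ref{explicit} to the Lipschitz convex function $f_R$ of \eqref{trunc}, which equals $f$ on $B_R$. For small $t$, the resulting function $g$ agrees with $f$ on $B_R$ outside a set of measure less than $\varepsilon/2$.
\qed

\subsection{Proof of Theorem \ref{global}}
We first express Proposition~\ref{explicit} in terms of inner balls.

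\begin{lem}\label{most}
Let $f:\R^n\to\R$ be convex, $S\subset\R^n$ bounded, and $\eta>0$. For all sufficiently small $t>0$, the function $f$ has an inner ball of radius $t$ at every point of $S$ outside a set of measure less than $\eta$.
\end{lem}

\begin{proof}
Let $S\subset B_{R-1}$ and $t\leq1/2$, and let $g$ be given by Proposition~\ref{explicit} applied to $f_R$. It suffices to find an inner ball of radius $t$ at each $x\in S$ with $g(x)=f(x)$. Put $p=\nabla g(x)$. Since $\Lip(\nabla g)\leq1/t$, for $|w|\leq1$ we have
$$
f(x+w)=f_R(x+w)\leq g(x+w)\leq f(x)+\langle p,w\rangle+\frac{|w|^2}{2t}.
$$
With $\nu$ as in \eqref{normal}, consider the ball of radius $t$ centered at $(x,f(x))+t\nu$. It contains $(x,f(x))$, and each of its points $(x+w,f(x)+\sigma)$ satisfies $|w|\leq2t\leq1$ and
$$
|w|^2+\sigma^2\leq2t\,\frac{\sigma-\langle p,w\rangle}{\sqrt{1+|p|^2}}.
$$
Hence $\sigma\geq\langle p,w\rangle+|w|^2/(2t)$, so the point lies in $\epi f$.
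\end{proof}

\noindent$(1)\Rightarrow(2)$. After subtracting an affine function, we may assume that $f\geq0$ and that the sublevel sets of $f$ are bounded. By Lemma~\ref{most} there are numbers $1/2\geq t_1\geq t_2\geq\dots>0$ and sets $N_k$ with $\Ln(N_k)<2^{-k}\varepsilon$ such that $f$ has an inner ball of radius $t_k$ at every point of $\{f\leq k+1\}\setminus N_k$.

For a closed ball $D\subset\epi f$, let $r(D)$ be its radius and $m(D)\geq0$ the last coordinate of its lowest point. Call $D$ \emph{admissible} if
\begin{equation}\label{admissible}
\frac{r(D)}{t_k}+\frac{m(D)}{k}\geq1\qquad\text{for all } k=1,2,\dots
\end{equation}
Thus an admissible ball can be small only if it lies high up. Let $W$ be the union of all admissible balls, and define
$$
g(x)=\inf\{s:\,(x,s)\in W\}.
$$
Clearly $g\geq f$ and $W\subset\epi g$. Also $g(x)<\infty$, because the unit ball centered at $(x,s)$ is admissible for large $s$. We check the three required properties.

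\smallskip
\emph{The function $g$ is convex.} If $D,D'$ are admissible and $0\leq\lambda\leq1$, then $\lambda D+(1-\lambda)D'$ is a closed ball in $\epi f$. Its values of $r$ and $m$ are the corresponding convex combinations of those of $D$ and $D'$, so it is admissible. Hence $W$ is convex, and so is $g$.

\smallskip
\emph{We have $g=f$ outside $\bigcup_kN_k$, a set of measure less than $\varepsilon$.} Given $x\notin\bigcup_kN_k$, let $j$ be the least positive integer with $f(x)\leq j+1$, and let $D$ be an inner ball of $f$ at $x$ of radius $t_j$. If $k\geq j$, then $r(D)\geq t_k$. If $k<j$, then $m(D)\geq f(x)-1>k$. So \eqref{admissible} holds, $(x,f(x))\in W$, and $g(x)=f(x)$.

\smallskip
\emph{The function $g$ is of class $C^{1,1}_{\rm loc}$.} Given an open ball $V\subset\R^n$, choose $k$ with $g<k/2$ on $V$. For $x\in V$, take $(x,s_i)\in W$ with $s_i<k/2$ and $s_i\to g(x)$. An admissible ball containing $(x,s_i)$ has $m<k/2$, hence $r>t_k/2$ by \eqref{admissible}. Shrinking it towards $(x,s_i)$, we get a ball of radius $t_k/2$ in $\epi g$ that contains $(x,s_i)$. A subsequence of the centers converges and $\epi g$ is closed, so $g$ has an inner ball of radius $t_k/2$ at $x$. By Lemma~\ref{rolling}, $g\in C^{1,1}(V)$.

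\medskip
\noindent$(2)\Rightarrow(1)$. We use the Fubini argument of \cite[Proposition 1.10]{AH}, but do not need the decomposition theorem \cite[Theorem 2.5]{AH}. Suppose that $f$ is not essentially coercive, and consider the convex set
$$
\Sigma=\{p\in\R^n:\, f-\langle p,\cdot\rangle\text{ is bounded below}\}.
$$
It has empty interior. Indeed, if $\delta>0$ and $p\pm\delta e_i\in\Sigma$ for $i=1,\dots,n$, then $f(x)-\langle p,x\rangle\geq\delta\max_i|x_i|-c$ for some constant $c$, which makes $f$ essentially coercive. Therefore $\Sigma$ lies in a hyperplane $\{p:\langle p,v\rangle=a\}$ with $v\neq0$. All subgradients of $f$ belong to $\Sigma$, so \eqref{mono} gives $f(x+sv)=f(x)+as$ for all $x\in\R^n$ and $s\in\R$.

Now let $g$ be as in (2), with $\varepsilon=1$. By Fubini's theorem, almost every line parallel to $v$ meets $\{f\neq g\}$ in a set of finite length. On such a line $g-f$ is convex and has zeros arbitrarily far out in both directions, so it vanishes identically. By continuity $f=g$ on $\R^n$, contrary to the assumption $f\notin C^{1,1}_{\rm loc}(\R^n)$.
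\qed

\end{document}
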